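# Minimal intersections of Lagrangian spheres in SU(2) character varieties and intersections of two quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least number of intersection points of two Lagrangian spheres, up to Hamiltonian isotopy, is determined for every pair of spheres in the traceless $SU(2)$ character variety of the five-punctured sphere, which is the monotone five-point blowup of $\mathbb{CP}^2$. For non-isotopic spheres it is half the geometric intersection number of the corresponding curves, and it always equals the rank of Floer homology. This answers a question of Daemi and Scaduto. The same computation is carried out for the standard spheres in the odd character variety of genus two, and in a smooth intersection of two quadrics of any dimension at least two.

**AMS Classification.** 53D12, 53D40, 53D30, 57K20

**Keywords.** Lagrangian sphere, character variety, Floer homology, Dehn twist, geometric intersection number

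## 1 Introduction

This article determines how few intersection points two Lagrangian spheres can have in $M_{0,5}$, the moduli space of flat $SU(2)$ connections on the five-punctured sphere with traceless holonomy around the punctures. Given Lagrangian spheres $\Lambda,\Lambda'$ in a closed monotone symplectic manifold, let $\mathfrak n(\Lambda,\Lambda')$ be the least number of points of $\Lambda\cap\phi(\Lambda')$, where $\phi$ ranges over the Hamiltonian diffeomorphisms making the intersection transverse. Floer homology gives a lower bound for this number. There is no general procedure for removing excess intersection points, so one does not usually know whether the bound is attained.

The space $M_{0,5}$ is a natural test case, because it has infinitely many isotopy classes of Lagrangian spheres and all of them are known. It is symplectomorphic to the monotone blowup of $\mathbb{CP}^2$ at five points. An essential simple closed curve $\gamma$ on the punctured sphere determines two Lagrangian spheres $\Lambda_\gamma^\pm$, the loci on which the holonomy around $\gamma$ is central. Building on work of Seidel [S3], Evans [E], and Borman, Li and Wu [BLW], Daemi and Scaduto showed that every Lagrangian sphere is Hamiltonian isotopic to exactly one of these [DS, Theorem 1.2]. Using the instanton homology of two-bridge links, they proved that distinct signed curves satisfy

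$$\mathfrak n(\Lambda_\gamma^{\epsilon},\Lambda_{\gamma'}^{\epsilon'})=\tfrac12\, i(\gamma,\gamma') \tag{1.1}$$

provided some essential curve is disjoint from both $\gamma$ and $\gamma'$ [DS, Theorem 1.5]. This hypothesis excludes all pairs that fill the surface. They asked whether the two sides of (1.1) are related in general.

Our main result is that (1.1) holds for every pair of distinct signed curves, and that both sides equal the rank of Floer homology (Theorem 5.1). We prove the corresponding formula for all pairs of nonseparating curves in genus two (Theorem 5.3), a partial version of which also appears in [DS]. We also prove it for the vanishing spheres in a smooth intersection of two quadrics of any complex dimension $d\ge2$ (Theorem 5.4). All three follow from one statement about Lagrangian spheres indexed by arcs on a marked sphere (Theorem 4.2). As an application we determine the symplectic monodromy group of an intersection of two quadrics (Corollary 5.5).

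The model for such formulas is the theorem of Khovanov and Seidel [KS], which expresses Floer homology in the $A_m$ Milnor fibre through intersection numbers of arcs in a disc. That setting is exact and graded. In a closed manifold there are additional holomorphic strips, which might cancel generators. For intersections of two quadrics of odd dimension, Smith [Sm] controls them by identifying a summand of the Fukaya category over $\mathbb C$ with that of a hyperelliptic curve, and he deduces faithfulness of the monodromy. His theorem does not treat even dimensions, and so does not apply to $M_{0,5}$, where faithfulness is due to Seidel [S3].

The proof has two parts. In Section 3 we place the spheres in a position with the predicted number of intersection points. The construction is that of [KS], carried out over an annulus instead of a disc so as to reach both spheres belonging to each curve. In Section 4 we show that no cancellation occurs. Seidel's exact triangle implies that Floer ranks satisfy one half of the tropical Ptolemy relation. Together with the upper bound, this carries the formula from the sides of a quadrilateral to its diagonals, and hence through any sequence of flips. Rank inequalities derived from the exact triangle were used for a different purpose by Keating [K], and the idea of recognizing intersection numbers from local relations goes back to Luo [L].

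## 2 Preliminaries

### 2.1 Arcs on a marked sphere

Throughout, $S$ is a 2–sphere with a set $P$ of $m\ge5$ marked points, and $\mathrm{Mod}(S)$ is the group of orientation preserving mapping classes of $(S,P)$. An *arc* is an embedded path that joins two distinct marked points and has no marked point in its interior, considered up to isotopy. The group $\mathrm{Mod}(S)$ acts transitively and faithfully on arcs. We write $\sigma_a$ for the half twist along $a$, and $\gamma_a$ for the boundary of a regular neighborhood of $a$.

For distinct arcs $a,b$, let $\iota(a,b)$ be the minimum of $2k+s$ over transverse representatives, where $k$ is the number of interior crossings and $s$ is the number of common endpoints. Set $\iota(a,a)=0$. The bigon criterion [FM, Section 1.2] gives

$$\iota(a,b)=i(\gamma_a,b)=\tfrac12\, i(\gamma_a,\gamma_b). \tag{2.1}$$

A *quadrilateral* is an embedded four-sided disc that meets $P$ exactly in its four corners. We need the following half of the well known tropical Ptolemy relation.

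**Lemma 2.1.** *Suppose a quadrilateral has consecutive sides $x_1,x_2,x_3,x_4$ and diagonals $e,e'$. Then for every arc $c$,*
$$\iota(c,e)+\iota(c,e')\le\max\{\iota(c,x_1)+\iota(c,x_3),\ \iota(c,x_2)+\iota(c,x_4)\}.$$

**Proof.** Put $\gamma_c$ in minimal position with the four sides. We may draw the quadrilateral as a square which $\gamma_c$ meets in disjoint straight segments, each joining two different sides. At most one of the two pairs of opposite sides is joined by a segment, so assume that no segment joins $x_2$ to $x_4$. A segment cutting off a corner meets $e\cup e'$ once and $x_1\cup x_3$ once. A segment from $x_1$ to $x_3$ meets each of these sets twice. Now apply (2.1). ∎

A *triangulation* will mean a simplicial triangulation of $S$ with vertex set $P$. Two triangulations differ by a *flip* if one is obtained from the other by exchanging the diagonals of a quadrilateral.

**Lemma 2.2.** *For any arcs $c$ and $x$, there is a finite sequence of triangulations, successive terms differing by a flip, whose first term contains $c$ and whose last term contains $x$.*

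**Proof.** Take $S$ to be the round sphere in $\mathbb R^3$. If $m$ points of $S$ are not all coplanar, project the boundary of their convex hull to $S$ from their centroid. This gives a cell decomposition with the $m$ points as vertices, and it is a triangulation if no four points are coplanar. Assume that $P$ has this property, and call its triangulation $T$.

Four points of $S$ are coplanar exactly when their cross ratio is real. Along a generic path of configurations this happens at finitely many times, and for only one quadruple at a time. Since $m\ge5$, the hull is always three-dimensional. The cell decomposition varies by isotopy except when a coplanar quadruple spans a face. That face is a quadrilateral, and just before and just after that time it is subdivided by one of its diagonals. Thus the triangulation changes by at most one flip.

Every mapping class is induced by a loop of unordered configurations, so $T$ is joined to $g(T)$ by flips for each $g\in\mathrm{Mod}(S)$. By transitivity, each of $c$ and $x$ is an edge of some $g(T)$. ∎

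### 2.2 Floer homology and Dehn twist conventions

Let $X$ be a closed, simply connected, monotone symplectic manifold of real dimension $2d\ge4$. Lagrangian spheres in $X$ are monotone, with minimal Maslov number at least two. Any Lagrangian isotopy of spheres is induced by a Hamiltonian isotopy, and we will not distinguish a sphere from its isotopy class.

We use ungraded Floer homology with $\mathbb Z/2$ coefficients [O]. It is defined for two spheres having the same count of Maslov index two discs, and in particular for spheres in one orbit of the symplectomorphism group. Write $hf(\Lambda,\Lambda')$ for its dimension. Then

$$hf(\Lambda,\Lambda')\le \mathfrak n(\Lambda,\Lambda'), \tag{2.2}$$

and $hf=1$ for spheres meeting transversely in one point.

A Lagrangian sphere $V$ with a parametrization $S^d\to V$ has a Dehn twist $\tau_V$. Up to symplectic isotopy, $\tau_V$ depends only on the isotopy class of the parametrized sphere [S4, Section 16]. We need the following case of Seidel's exact triangle [S2].

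**Theorem 2.3.** *Let $V,L,W$ be Lagrangian spheres in one orbit of the symplectomorphism group, and suppose that $V$ and $L$ meet transversely in one point. There are classes $v\in HF(V,L)$ and $u\in HF(\tau_VL,V)$ and a long exact sequence*
$$\cdots\to HF(W,V)\xrightarrow{\,v_*\,}HF(W,L)\to HF(W,\tau_VL)\xrightarrow{\,u_*\,}HF(W,V)\to\cdots,$$
*where $u_*$ and $v_*$ are given by the Floer product with $u$ and $v$.*

The sequence comes from an exact triangle in the derived monotone Fukaya category; see Mak and Wu [MW]. Because $\tau_VL$ is a Lagrangian surgery of $V$ and $L$ [S1, Appendix], it is also an instance of the cone decomposition of Biran and Cornea [BC].

### 2.3 Systems of spheres

Suppose that to each arc $a$ in $S$ we have assigned an unordered pair of Lagrangian spheres in $X$. We call them the spheres *over* $a$, and say that each is *opposite* to the other. A symplectomorphism *covers* $g\in \mathrm{Mod}(S)$ if it takes the pair over $a$ to the pair over $g(a)$ for every $a$.

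**Definition 2.4.** Such an assignment is a *system of spheres* if the following conditions hold.

1. Opposite spheres have disjoint representatives.
2. For each subset $A\subset P$ of even cardinality there is a symplectomorphism $s_A$ covering the identity, which interchanges the spheres over $a$ if exactly one endpoint of $a$ lies in $A$, and preserves each of them otherwise.
3. Every mapping class is covered by a symplectomorphism. For some arc $a$ and some parametrized sphere $V$ over $a$, the twist $\tau_V$ covers $\sigma_a$ or $\sigma_a^{-1}$.
4. There are an embedded $m$–gon in $S$ with consecutive sides $a_1,\dots,a_m$, and spheres $V_i$ over $a_i$, such that $V_i$ and $V_j$ meet transversely in one point if $i-j\equiv\pm1 \pmod m$ and are disjoint for all other $i\ne j$. The same holds with $V_m$ replaced by a representative $V_m'$ of the opposite sphere.

We orient $S$ so that the twist in condition 3 covers $\sigma_a$.

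**Lemma 2.5.** *The spheres of a system lie in one orbit of the symplectomorphism group. Each sphere over an arc $b$ has a parametrization whose Dehn twist covers $\sigma_b$. Opposite spheres are not isotopic.*

**Proof.** Let $V$ and $a$ be as in condition 3. By conditions 2 and 3, any sphere over $b$ has the form $f(V)$, where $f$ covers some $g$ with $g(a)=b$. The twist $\tau_{f(V)}=f\tau_Vf^{-1}$ covers $g\sigma_ag^{-1}=\sigma_b$. Since $hf(V_1,V_2)=1$, the unital ring $HF(V_1,V_1)$ is nonzero. Hence no sphere of the system can be displaced from itself, and the last claim follows from condition 1. ∎

Twists along spheres of a system will be taken with parametrizations of this kind.

## 3 Positioning the spheres

This section is devoted to the following upper bound.

**Theorem 3.1.** *In a system of spheres, let $\Lambda$ lie over $a$ and $\Lambda'$ over $b$. If $a=b$, assume that they are opposite. Then $\Lambda$ and $\Lambda'$ have representatives meeting transversely in exactly $\iota(a,b)$ points.*

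### 3.1 A neighborhood of the polygon

The model described here is the $O(d)$–symmetric picture of matching spheres from [S1, KS], with a cycle in place of a chain. It uses only the spheres $V_1,\dots,V_m$ of condition 4 and a choice of parametrizations.

Write $\mathbb R^{d+1}=\mathbb R^d\oplus\mathbb R e$ and
$$T^*S^d=\{(q,p)\mid |q|=1,\ q\cdot p=0\}.$$
The group $O(d)$ acts, fixing the poles $\pm e$. Normal coordinates at either pole, together with their dual coordinates, give an equivariant Darboux chart with values in $\mathbb C^d$.

At each point $V_i\cap V_{i+1}$, choose a Darboux chart in which the two spheres are $\mathbb R^d$ and $\sqrt{-1}\,\mathbb R^d$. Isotope the parametrization of each $V_i$ so that the poles go to its two intersection points, and so that normal coordinates agree with the chosen charts up to an element of $O(d)$. The relative Weinstein theorem then identifies a neighborhood $U$ of $\bigcup V_i$ with a cyclic plumbing of $m$ small disc bundles in $T^*S^d$. The gluing maps have the form $z\mapsto \sqrt{-1}\,Rz$ with $R\in O(d)$.

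For $\xi\in S^{d-1}$, $\theta\in\mathbb R/2\pi\mathbb Z$ and small $t$, set
$$\Psi(\theta,t,\xi)=\big(\xi\sin\theta+e\cos\theta,\ \ t(\xi\cos\theta-e\sin\theta)\big).$$
Then $\Psi(-\theta,-t,-\xi)=\Psi(\theta,t,\xi)$ and $\Psi^*(p\cdot dq)=t\,d\theta$. The image of $\Psi$ therefore maps to the quotient of the $(\theta,t)$–annulus by $\pm1$. This quotient is a disc with two marked points, which are the images of the poles.

In the chart at a pole, the image of $\Psi$ is $\{w\xi\mid w\in\mathbb C,\ \xi\in S^{d-1}\}$, and the map to the disc is $w\xi\mapsto w^2$. The gluing maps preserve this set and send $w^2$ to $-w^2$. So the $m$ pieces fit together to give a subset $Z\subset U$ and a map
$$\pi\colon Z\to B,$$
where $B$ is a surface with $m$ marked points. Away from those points, $\pi$ is an $S^{d-1}$–bundle, and the symplectic form restricts to the pullback of an area form on $B$. The sphere $V_i$ is the preimage of a segment, and $B$ is an annular neighborhood of the circle formed by these $m$ segments.

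We take arcs in $B$ to be straight rays near their endpoints, and write $L(b)=\pi^{-1}(b)$.

**Lemma 3.2.**

(i) *$L(b)$ is a Lagrangian sphere, and its isotopy class depends only on the isotopy class of $b$ in $B$.*

(ii) *If $\sigma_i$ is the half twist along the $i$–th segment, then $\tau_{V_i}L(b)$ is isotopic to $L(\sigma_i b)$. All the $\sigma_i$ have the same handedness.*

(iii) *Suppose $a$ and $b$ have $k$ transverse interior crossings and $s$ common endpoints, at which their directions differ. Then $L(a)$ and $L(b)$ can be perturbed to meet transversely in $2k+s$ points.*

**Proof.** Over the interior of $b$, the set $L(b)$ is an isotropic submanifold of dimension $d$. Near an endpoint it is a plane $e^{\sqrt{-1}\,\varphi}\mathbb R^d$. An isotopy of arcs gives an isotopy of these spheres, which proves (i).

The model Dehn twist is the normalized geodesic flow for time $h(|p|)$, where $h$ has small support and equals $\pi$ near zero. It preserves $Z$ and acts by
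$$(\theta,t,\xi)\mapsto(\theta+\operatorname{sgn}(t)\,h(|t|),\,t,\,\xi),$$
extended continuously over $t=0$. This is a Dehn twist of the $(\theta,t)$–annulus, and it descends to a half twist of the disc. Its handedness with respect to the area form does not depend on $i$. This proves (ii).

At a common endpoint the two planes are transverse. Over an interior crossing, $L(a)$ and $L(b)$ meet cleanly in a copy of $S^{d-1}$. Perturbing by a Morse function on $S^{d-1}$ with two critical points replaces this component by two transverse points [P]. This proves (iii). ∎

Embed $B$ in $S$ as a neighborhood of the polygon, sending the $i$–th segment to $a_i$ and choosing the orientation so that $\sigma_i=\sigma_{a_i}$.

The mapping class group of the marked annulus, preserving each end, acts transitively on its arcs. It is generated by $\sigma_1,\dots,\sigma_m$ and a rotation which permutes the $a_i$ cyclically [KP]. Consequently:

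$$\text{every arc in } B \text{ is obtained from some } a_j \text{ by a word in } \sigma_1^{\pm1},\dots,\sigma_m^{\pm1}. \tag{3.1}$$

Since $L(a_j)=V_j$ and $\tau_{V_i}$ covers $\sigma_i$, Lemma 3.2(ii) shows that $L(b)$ is one of the two spheres over $b$.

### 3.2 Keeping track of signs

Repeating the construction with $V_m'$ in place of $V_m$ gives a sphere $L'(b)$ over each arc $b$ in $B$. We use the same parametrizations of $V_1,\dots,V_{m-1}$, up to isotopy. To parametrize $V_m'$, choose an even set $A$ containing exactly one endpoint of $a_m$, and transport the parametrization of $V_m$ by $s_A$. Then

$$\tau_{V_m'}\simeq s_A\,\tau_{V_m}\,s_A^{-1}. \tag{3.2}$$

Fix a path $r$ across the annulus which meets the polygon once, in the interior of $a_m$. Let $w(b)\in\mathbb Z/2$ be the intersection number of $b$ with $r$.

**Lemma 3.3.** *The spheres $L(b)$ and $L'(b)$ are isotopic if $w(b)=0$, and opposite if $w(b)=1$.*

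**Proof.** The claim holds for each $a_j$. By (3.1), it suffices to show that it passes from $b$ to $b'=\sigma_i^{\pm1}b$.

If $i<m$, then $w(b')=w(b)$, and the same twist is applied to $L(b)$ and $L'(b)$. It takes the pair over $b$ bijectively to the pair over $b'$, so the claim is preserved.

Suppose $i=m$. The mod 2 chain $b+b'$ is supported in a disc around $a_m$. Its boundary is $\partial a_m$ if $b$ has exactly one endpoint in common with $a_m$, and is zero otherwise. Hence $w(b')\ne w(b)$ precisely in the first case. On the other hand, by (3.2) and condition 2, the maps $\tau_{V_m'}^{\pm1}$ and $\tau_{V_m}^{\pm1}$ send a given sphere over $b$ to opposite spheres exactly when
$$|A\cap\partial b|+|A\cap\partial b'|$$
is odd. This too happens precisely in the first case. ∎

### 3.3 Proof of Theorem 3.1

The case $a=b$ is condition 1, so let $a\ne b$. Choose representatives realizing $\iota(a,b)$. Choose two small discs disjoint from $a\cup b\cup P$, lying on opposite sides of a point in the interior of $a$ that is not on $b$. An isotopy of $S$ fixing $P$ carries these discs onto the two components of $S-B$. Thus we may assume that $a$ and $b$ lie in $B$, still realizing $\iota(a,b)$.

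By Lemma 3.2(iii), the theorem holds for the pairs $(L(a),L(b))$ and $(L'(a),L'(b))$. It also holds for their images under the maps $s_A$. It remains to see that this accounts for all four choices of $(\Lambda,\Lambda')$.

Suppose first that $\partial a\ne\partial b$. Since $m\ge5$, some marked point $y$ lies on neither arc. If $p\in\partial a-\partial b$, then $s_{\{p,y\}}$ interchanges the spheres over $a$ and preserves those over $b$. The same is true with $a$ and $b$ reversed, so all four choices occur.

Now suppose that $\partial a=\partial b$. Then $a+b$ is a mod 2 cycle, and it separates the two chosen discs. Therefore $w(a)+w(b)=1$. By Lemma 3.3, the pairs $(L(a),L(b))$ and $(L'(a),L'(b))$ differ in exactly one entry. A suitable $s_A$ changes both entries, so again all four choices occur. ∎

## 4 Computation of the Floer homology

### 4.1 A Ptolemy inequality

**Proposition 4.1.** *Suppose a quadrilateral has consecutive sides $x_1,x_2,x_3,x_4$ and diagonals $e,e'$. Given spheres $E$ over $e$ and $E'$ over $e'$, there are spheres $K_1$ over $x_1$ and $K_3$ over $x_3$ such that*
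$$hf(W,E)+hf(W,E')\ \ge\ hf(W,K_1)+hf(W,K_3)$$
*for every sphere $W$ of the system.*

**Proof.** Let $\sigma=\sigma_{x_2}$. Dragging the end of $x_1$ along the inner side of $x_2$ produces one diagonal, and dragging the end of $x_3$ along the same side produces the other. These motions are half twists in opposite directions. After relabeling, we may therefore assume that
$$e=\sigma^{-1}(x_1),\qquad e'=\sigma(x_3).$$
Let $V$ be a sphere over $x_2$, and set $K_1=\tau_V(E)$ and $K_3=\tau_V^{-1}(E')$. These spheres lie over $x_1$ and $x_3$.

By Theorem 3.1, each of $E$ and $K_3$ can be made to meet $V$ transversely in one point. Apply Theorem 2.3 first with $L=E$ and then with $L=K_3$. We obtain classes $u\in HF(K_1,V)$ and $v\in HF(V,K_3)$ with

$$\begin{aligned}
hf(W,E)&=hf(W,K_1)+hf(W,V)-2\operatorname{rank}u_*,\\
hf(W,E')&=hf(W,K_3)+hf(W,V)-2\operatorname{rank}v_*.
\end{aligned}\tag{4.1}$$

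The arcs $x_1$ and $x_3$ are disjoint, so Theorem 3.1 gives $HF(K_1,K_3)=0$. The product of $u$ and $v$ therefore vanishes. By associativity, so does the composite
$$HF(W,K_1)\xrightarrow{\,u_*\,}HF(W,V)\xrightarrow{\,v_*\,}HF(W,K_3).$$
Hence $\operatorname{rank}u_*+\operatorname{rank}v_*\le hf(W,V)$. Adding the two equations in (4.1) completes the proof. ∎

### 4.2 The intersection formula

**Theorem 4.2.** *In a system of spheres, let $\Lambda$ lie over $a$ and $\Lambda'$ over $b$. If $a=b$, assume that they are opposite. Then*
$$\mathfrak n(\Lambda,\Lambda')=hf(\Lambda,\Lambda')=\iota(a,b).$$

**Proof.** By Theorem 3.1 and (2.2), we have $hf\le\mathfrak n\le\iota$. Fix $\Lambda$ and $a$, and call an arc $x$ *sharp* if
$$hf(\Lambda,K)\ge\iota(a,x)$$
for both spheres $K$ over $x$. We must show that every arc is sharp.

An arc with $\iota(a,x)=0$ is sharp. So is an arc with $\iota(a,x)=1$, since by Theorem 3.1 the spheres can then be made to meet in exactly one point. Thus all edges of a triangulation containing $a$ are sharp.

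We claim that if the four sides of a quadrilateral are sharp, then so are its diagonals. Label the sides so that the maximum in Lemma 2.1, with $c=a$, is attained by $x_1$ and $x_3$. Let $e'$ be either diagonal, and let $E'$ be either sphere over it. Choose a sphere $E$ over the other diagonal $e$, taking $E$ opposite to $\Lambda$ if $e=a$. Theorem 3.1 gives $hf(\Lambda,E)\le\iota(a,e)$. Proposition 4.1 and Lemma 2.1 now yield

$$\begin{aligned}
hf(\Lambda,E')&\ge hf(\Lambda,K_1)+hf(\Lambda,K_3)-hf(\Lambda,E)\\
&\ge \iota(a,x_1)+\iota(a,x_3)-\iota(a,e)\\
&\ge\iota(a,e').
\end{aligned}$$

This proves the claim. It follows that a flip preserves the property that all edges of a triangulation are sharp. By Lemma 2.2, every arc is sharp. ∎

For completeness, $\mathfrak n(\Lambda,\Lambda)=hf(\Lambda,\Lambda)=2$. Indeed, a small pushoff gives a complex with two generators, whose homology is nonzero by the proof of Lemma 2.5.

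**Corollary 4.3.** *Spheres over different arcs are not isotopic.*

**Proof.** Let $a\ne b$. The complement of $a$ contains at least three marked points, so infinitely many arcs $x$ satisfy $\iota(a,x)=0<\iota(b,x)$. Choose such an $x$ different from $a$ and $b$, and compare Floer homology with a sphere over $x$. ∎

## 5 Computations for character varieties and quadrics

It remains to check Definition 2.4 in each of the three settings.

### 5.1 The five-punctured sphere

Identify $SU(2)$ with the unit quaternions, and let $S^2$ denote the traceless elements. Then
$$M_{0,5}=\{(x_1,\dots,x_5)\in (S^2)^5\mid x_1x_2x_3x_4x_5=1\}/\text{conjugation}.$$
For $m=5$, the map $a\mapsto\gamma_a$ is a bijection from arcs to essential (in particular, non-peripheral) simple closed curves. The spheres over $a$ are $\Lambda^{\pm}_{\gamma_a}$.

We use the two theorems of Daemi and Scaduto recalled in the introduction. We also use the theorem of Seidel and Evans that every symplectomorphism of $M_{0,5}$ is symplectically isotopic to the action of a mapping class followed by an even number of sign changes $x_j\mapsto-x_j$ ([S3, E]; see [DS, Section 1]).

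**Theorem 5.1.** *For any two distinct signed curves on the five-punctured sphere,*
$$\mathfrak n(\Lambda_\gamma^{\epsilon},\Lambda_{\gamma'}^{\epsilon'})=hf(\Lambda_\gamma^{\epsilon},\Lambda_{\gamma'}^{\epsilon'})=\tfrac12\,i(\gamma,\gamma').$$
*Consequently $\mathfrak n=hf$ for every pair of Lagrangian spheres in the monotone five-point blowup of $\mathbb{CP}^2$.*

**Proof.** Condition 1 is clear. For condition 2, let $s_A$ change the sign of $x_j$ for $j\in A$.

For condition 4, take the pentagon whose spheres are the loci $x_{i+1}=\pm x_i$, with indices modulo 5. If $x_2=\pm x_1$ and $x_4=\pm x_3$, then $x_5$ is central, which is impossible. So spheres over non-adjacent sides are disjoint.

If $x_2=\pm x_1$ and $x_3=\pm x_2$, with the signs fixed, the relation becomes $x_1x_4x_5=\pm1$. Its solutions form a single conjugation orbit, along which the product map $(S^2)^3\to SU(2)$ is a submersion. A vector tangent to both spheres is represented by an element of the kernel of its differential, and that kernel is the tangent space of the orbit. Hence spheres over adjacent sides meet transversely in one point, for all choices of signs.

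Mapping classes act by symplectomorphisms, so for condition 3 we need only identify one twist. Let $a=a_1$ and $b=a_2$. By the theorem of Seidel and Evans, $\tau_{V_1}$ covers some mapping class $g$. This twist preserves $V_1$ and all spheres over arcs disjoint from $a$. By [DS, Theorem 1.2], $g$ fixes $a$ and all these arcs, and so $g=\sigma_a^k$ for some $k$.

By Lemma 3.2, which did not use condition 3, $\tau_{V_1}(V_2)$ can be made to meet $V_2$ in one point. This rules out $k=0$, because both spheres over $b$ have even intersection number with $V_2$. The arcs $b$ and $\sigma_a^kb$ lie in a disc with three marked points, so [DS, Theorem 1.5] applies and gives
$$|k|=\iota(b,\sigma_a^kb)\le1.$$
Thus $k=\pm1$. The formula now follows from Theorem 4.2 and (2.1), and the last assertion from the classification of spheres in [DS, Theorem 1.2]. ∎

**Example 5.2.** Let $a$ and $b$ have the same two endpoints and cross once, with one of the remaining marked points in each of the three complementary regions. The curves $\gamma_a$ and $\gamma_b$ fill the surface and have intersection number 8. In the model of Section 3.1, the spheres meet in two transverse points and one circle. Theorem 5.1 shows that the resulting four points cannot be reduced, for any of the four choices of signs. Two of these choices arise from $V_m$ and the other two from $V_m'$.

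### 5.2 The surface of genus two

Let $\Sigma$ be a closed surface of genus two, and let
$$M_2^{\rm odd}=\{(A_1,B_1,A_2,B_2)\in SU(2)^4\mid [A_1,B_1][A_2,B_2]=-1\}/\text{conjugation}.$$
A nonseparating curve $\gamma$ determines two Lagrangian 3–spheres, on which its holonomy is central. The unordered pair depends only on the isotopy class of $\gamma$ in $\Sigma$. We use the known fact that the Dehn twist along $\gamma$ induces, up to symplectic isotopy and orientation conventions, the Dehn twist along one of these spheres [WW, Sm].

**Theorem 5.3.** *Let $\Lambda$ and $\Lambda'$ be spheres in $M_2^{\rm odd}$ belonging to nonseparating curves $\gamma$ and $\gamma'$. If the curves are isotopic, assume that the spheres are opposite. Then*
$$\mathfrak n(\Lambda,\Lambda')=hf(\Lambda,\Lambda')=i(\gamma,\gamma').$$

**Proof.** Let $S$ be the quotient of $\Sigma$ by the hyperelliptic involution, so that $m=6$. Each nonseparating simple geodesic is the preimage of an arc, and this gives a bijection on isotopy classes. Arcs with $k$ crossings and $s$ common endpoints lift to curves meeting in $2k+s$ points, and geodesics meet minimally. So the bijection identifies $i$ with $\iota$.

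Condition 1 is clear. An even set $A$ determines a class in $H^1(\Sigma;\mathbb Z/2)$ whose value on the preimage of $a$ is $|A\cap\partial a|$. Multiplying holonomies by this class gives condition 2. Condition 3 follows from the fact quoted above, since the Dehn twist along the preimage of $a$ descends to $\sigma_a$, and half twists generate $\mathrm{Mod}(S)$.

For condition 4, lift a hexagon. Two non-adjacent sides lift to curves whose holonomies may be taken to be $A_1$ and $A_2$, and these cannot both be central. Two adjacent sides lift to curves whose holonomies may be taken to be $A_1$ and $B_1$. Fixing central values for both leaves the equation $[A_2,B_2]=-1$, which cuts out a single conjugation orbit transversely. As in Theorem 5.1, the two spheres meet transversely in one point. Now apply Theorem 4.2. ∎

### 5.3 Intersections of two quadrics

Let $m=d+3\ge5$, and let $\mathcal P$ be the space of tuples $v=(v_1,\dots,v_m)$ of pairwise independent vectors in $\mathbb C^2$. For $v\in\mathcal P$, set
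$$X_v=\Big\{[z]\in\mathbb{CP}^{m-1}\ \Big|\ \sum_j z_j^2\,v_j=0\Big\}.$$
Every smooth intersection of two quadrics has this form. With the Fubini–Study form, $X_v$ is simply connected and monotone. We take $S=\mathbb{CP}^1$, marked at the points $[v_j]$. We use symplectic parallel transport, vanishing cycles, and the Picard–Lefschetz theorem as in [S4, Sections 15–16].

Let $s_j$ change the sign of $z_j$, and put $s_A=\prod_{j\in A}s_j$ for any $A\subset P$. These maps act on the whole family and commute with parallel transport. The loop $v_j\mapsto e^{2\pi\sqrt{-1}\,\theta}v_j$ moves $X_v$ by a path of diagonal unitary maps ending at $s_j$, so its monodromy is isotopic to $s_j$.

If exactly two of the marked points coincide, say $[v_p]=[v_q]$, then $X_v$ has two ordinary double points. They are its points with $z_j=0$ for all $j\ne p,q$. The maps $s_p$ and $s_q$ interchange them, and the other $s_j$ fix them.

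Given an arc $a$, move its endpoints toward one another along $a$ until they collide, and lift this motion to a path of tuples. The two nodes give two disjoint vanishing spheres in $X_v$. Two lifts differ up to homotopy by the loops just considered, and each $s_j$ preserves the pair of spheres. So the pair depends only on $a$. These are the spheres over $a$.

**Theorem 5.4.** *These spheres form a system. Hence, for $\Lambda$ over $a$ and $\Lambda'$ over $b$, assumed opposite if $a=b$,*
$$\mathfrak n(\Lambda,\Lambda')=hf(\Lambda,\Lambda')=\iota(a,b).$$

**Proof.** Conditions 1 and 2 follow from the construction.

*Condition 3.* Represent a mapping class by the end of an isotopy $h_t$ of $\mathbb{CP}^1$, and lift $h_t(P)$ to a path in $\mathcal P$ from $v$ to a permutation of $v$. Parallel transport followed by the corresponding permutation of coordinates is a symplectomorphism of $X_v$. It covers $h_1$, because the arcs $h_t(b)$ give a continuous family of vanishing paths.

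To identify a twist, take $v_j=(1,\lambda_j)$ with
$$\lambda_1=-\varepsilon,\qquad\lambda_2=\varepsilon,\qquad 1\le\lambda_3<\dots<\lambda_m,$$
where $0<\varepsilon<1$. Let $a$ be the segment $[-\varepsilon,\varepsilon]$. In the unitary coordinates $\zeta_\pm=(z_2\pm\sqrt{-1}\,z_1)/\sqrt2$, consider the family
$$X(s,t):\qquad 2\zeta_+\zeta_-+\sum_{j\ge3}z_j^2=0,\qquad s\zeta_+^2+t\zeta_-^2+\sum_{j\ge3}\lambda_jz_j^2=0,$$
for $|s|,|t|\le\varepsilon$. We have $X(\varepsilon,\varepsilon)=X_v$, and $X(s,t)$ is smooth when $st\ne0$.

When $s=0$ and $t\neq0$, the only singular point is a node on the $\zeta_+$–axis. In the chart $\zeta_+=1$ the family is
$$s+\sum_{j\ge3}\lambda_jz_j^2+\frac t4\Big(\sum_{j\ge3}z_j^2\Big)^2=0.$$
So the monodromy of the loop $|s|=\varepsilon$, $t=\varepsilon$ is the Dehn twist along the vanishing sphere $V$ of this node. The node persists as $t$ decreases to zero. The straight paths from $(\varepsilon,\varepsilon)$ to $(0,t)$, for $0\le t\le\varepsilon$, therefore show that $V$ lies over $a$.

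The same loop is homotopic to the path $s=t=\varepsilon e^{\pi\sqrt{-1}\,\theta}$ followed by the path
$$(s,t)=(-\varepsilon e^{\pi\sqrt{-1}\,\theta},\,-\varepsilon e^{-\pi\sqrt{-1}\,\theta}),\qquad 0\le\theta\le1.$$
The first path exchanges $\lambda_1$ and $\lambda_2$ by a half turn. The second is traced by the unitary maps $\zeta_\pm\mapsto e^{\mp\pi\sqrt{-1}\,\theta/2}\zeta_\pm$, which end at the transposition of $z_1$ and $z_2$ composed with a sign change. Hence $\tau_V$ covers $\sigma_a^{\pm1}$.

*Condition 4.* We use the polygon $\mathbb{RP}^1$. The vectors $v_j$ are real and are arranged in order in a half plane. Extend the indices by $v_{j+m}=-v_j$ and $z_{j+m}=\sqrt{-1}\,z_j$, so that $X_v$ may be written using any $m$ consecutive indices.

Let $R_i\subset X_v$ be the locus where $z_{i+1}$ is imaginary and $z_i,z_{i+2},\dots,z_{i+m-1}$ are real, up to a common factor. It is the fixed set of an antisymplectic involution. For $i+2\le j\le i+m-1$ we have $v_j=-\alpha_jv_i+\beta_jv_{i+1}$ with $\alpha_j,\beta_j>0$. In real coordinates $x_j$, the equations of $R_i$ are thus
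$$x_i^2=\sum_j\alpha_jx_j^2,\qquad x_{i+1}^2=\sum_j\beta_jx_j^2.$$
So $R_i$ consists of two Lagrangian $d$–spheres, distinguished by the sign of $x_ix_{i+1}$. Parallel transport along real paths commutes with the involution, and these spheres shrink to the two nodes as $[v_i]$ approaches $[v_{i+1}]$. They are therefore the spheres over the $i$–th side.

By the symmetry of this description, it suffices to intersect $R_1$ with $R_k$ for $2\le k\le m-1$. On $R_1$, the numbers $z_1^2,\dots,z_m^2$ have signs
$$(+,-,+,+,\dots,+)$$
up to a common factor, where all but the first two may vanish. On $R_k$ the ratio $z_{k+1}^2/z_k^2$ is negative. Hence $R_1\cap R_k=\emptyset$ for $3\le k\le m-1$.

On $R_2$ the signs are $(+,-,+,-,\dots,-)$. So $R_1\cap R_2$ is the set where $z_4=\dots=z_m=0$. It has four points, one for each choice of a component of $R_1$ and a component of $R_2$. Near each of them, the ratios $z_j/z_1$ for $j\ge4$ are holomorphic coordinates on $X_v$. They are real on $R_1$ and imaginary on $R_2$, so the intersections are transverse.

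The formula now follows from Theorem 4.2. ∎

Let $G\subset\pi_0\mathrm{Symp}(X_v)$ be the monodromy group, that is, the image of the fundamental group of the quotient of $\mathcal P$ by permutations. As noted in the introduction, faithfulness of the monodromy was proved by Seidel for $d=2$ and by Smith for odd $d$. The next result covers all dimensions.

**Corollary 5.5.** *For every $d\ge2$ there is an exact sequence*
$$1\to(\mathbb Z/2)^{m-1}\to G\to\mathrm{Mod}(S)\to1,$$
*in which the kernel consists of the sign changes $s_A$.*

**Proof.** By Corollary 4.3, an element of $G$ covers exactly one mapping class. This defines the surjection.

The kernel of the map from the spherical braid group to $\mathrm{Mod}(S)$ is generated by a full rotation of $\mathbb{CP}^1$. That rotation lifts to a loop in $GL_2(\mathbb C)$ acting on all the $v_j$, along which $X_v$ is constant. So the kernel of $G\to\mathrm{Mod}(S)$ is generated by the monodromies $s_j$ of the loops that rescale one vector.

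Finally, $s_P$ is the identity. If $A$ is a nonempty proper subset of $P$, then $s_A$ interchanges the spheres over some arc, and so it is nontrivial by Lemma 2.5. ∎

### 5.4 Concluding remarks and open problems

For $d\ge3$ our formula concerns only the spheres indexed by arcs. Daemi and Scaduto ask whether every Lagrangian sphere in $M_2^{\rm odd}$ is of this kind, and the same question makes sense for all intersections of two quadrics. We do not address it. A positive answer would give $\mathfrak n=hf$ for all pairs of Lagrangian spheres in these manifolds.

Two signed curves on the five-punctured sphere also determine a link in a 3–manifold. The version of the Atiyah–Floer conjecture stated in [DS] predicts that its singular instanton homology has twice the rank of the Lagrangian Floer homology. In view of Theorem 5.1, the predicted rank is $i(\gamma,\gamma')$. It would be interesting to derive this directly from an instanton version of Proposition 4.1.

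Finally, for surfaces with more punctures or of higher genus, a curve determines spherically fibered coisotropic submanifolds, with associated fibered Dehn twists [WW]. One may hope that the Ptolemy argument extends to that setting. The first requirement would be an upper bound to take the place of Theorem 3.1.

## References

[BC] P Biran, O Cornea, *Lagrangian cobordism and Fukaya categories*, Geom. Funct. Anal. 24 (2014).

[BLW] M S Borman, T-J Li, W Wu, *Spherical Lagrangians via ball packings and symplectic cutting*, Selecta Math. 20 (2014).

[DS] A Daemi, C Scaduto, *On symplectic aspects of SU(2) character varieties for punctured surfaces*, arXiv:2609.28907.

[E] J D Evans, *Symplectic mapping class groups of some Stein and rational surfaces*, J. Symplectic Geom. 9 (2011).

[FM] B Farb, D Margalit, *A primer on mapping class groups*, Princeton University Press (2012).

[K] A Keating, *Dehn twists and free subgroups of symplectic mapping class groups*, J. Topol. 7 (2014).

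[KP] R P Kent IV, D Peifer, *A geometric and algebraic description of annular braid groups*, Internat. J. Algebra Comput. 12 (2002).

[KS] M Khovanov, P Seidel, *Quivers, Floer cohomology, and braid group actions*, J. Amer. Math. Soc. 15 (2002).

[L] F Luo, *Simple loops on surfaces and their intersection numbers*, J. Differential Geom. 85 (2010).

[MW] C Y Mak, W Wu, *Dehn twist exact sequences through Lagrangian cobordism*, Compos. Math. 154 (2018).

[O] Y-G Oh, *Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks I*, Comm. Pure Appl. Math. 46 (1993); addendum, 48 (1995).

[P] M Poźniak, *Floer homology, Novikov rings and clean intersections*, in: Northern California Symplectic Geometry Seminar, Amer. Math. Soc. (1999).

[S1] P Seidel, *Lagrangian two-spheres can be symplectically knotted*, J. Differential Geom. 52 (1999).

[S2] P Seidel, *A long exact sequence for symplectic Floer cohomology*, Topology 42 (2003).

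[S3] P Seidel, *Lectures on four-dimensional Dehn twists*, in: Lecture Notes in Math. 1938, Springer (2008).

[S4] P Seidel, *Fukaya categories and Picard–Lefschetz theory*, European Mathematical Society (2008).

[Sm] I Smith, *Floer cohomology and pencils of quadrics*, Invent. Math. 189 (2012).

[WW] K Wehrheim, C Woodward, *Exact triangle for fibered Dehn twists*, Res. Math. Sci. 3 (2016).
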